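\documentclass[a4paper,11pt]{article}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAprime}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\HH}[1]{{}^{#1}\!H}

\title{A short proof that a panel-transitive $\tilde{A}_2$-building\\
with a non-discrete automorphism group is Bruhat--Tits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Radu states that a locally finite thick $\tilde{A}_2$-building is Bruhat--Tits if its group of type-preserving automorphisms is non-discrete and transitive on the panels of each type. We give a short and elementary proof. It consists mainly of one induction, in which a counting lemma of Gleason is applied to the pointwise stabilizers of balls. It needs neither Hjelmslev planes nor the classification of finite simple groups. The same argument lowers the radius in the quantitative form of the theorem from $6n+2$ to $3n+2$.
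\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Delta$ is a locally finite thick building of type $\tilde{A}_2$, viewed as a simplicial complex. Its triangles are called \textbf{chambers} and its edges \textbf{panels}. Every vertex has a \textbf{type} in $\mathbf{Z}/3\mathbf{Z}$, the three vertices of a chamber have different types, and the type of a panel is the set of types of its ends. The group $\Aut(\Delta)$ of simplicial automorphisms carries the topology of pointwise convergence, and $\Aut(\Delta)^+$ is its type-preserving subgroup.

The building at infinity $\Delta^\infty$ is a projective plane. One calls $\Delta$ \textbf{Bruhat--Tits} if this plane is Moufang, and \textbf{exotic} otherwise. The Bruhat--Tits ones come from $\mathrm{PGL}(3,D)$, with $D$ a finite-dimensional division algebra over a local field \cite[Chapter~28]{Weiss}. Exotic ones can be quite symmetric: some admit a lattice acting regularly on the panels of each type \cite{Essert,Witzel}, and some have a non-discrete vertex-transitive automorphism group \cite{VM}. On the other hand, Van Maldeghem and Van Steen \cite{VMVS1,VMVS2} showed that a Weyl-transitive automorphism group forces $\Delta$ to be Bruhat--Tits. Radu strengthened this as follows \cite[Theorem~A]{Radu}.

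\begin{theoremA}[Radu]
Assume that the locally finite thick $\tilde{A}_2$-building $\Delta$ has a single $\Aut(\Delta)^+$-orbit of panels of each type. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item $\Delta$ is Bruhat--Tits;
\item $\Aut(\Delta)$ is discrete.
\end{enumerate}
\end{theoremA}

The purpose of this note is to give a simpler proof of Theorem~A. The original proof, which is the only one we know of, takes place in the Hjelmslev planes attached to the vertices of $\Delta$ and imports several lemmas on their collineations from the work of Van Maldeghem and Van Steen. It identifies the vertex links by Kantor's theorem on flag-transitive planes \cite{Kantor}, which depends on the classification of finite simple groups. It then runs a simultaneous induction on three statements \cite[Proposition~3.12]{Radu}.

We replace all of this by the following observation. Let $x_0, \ldots, x_n$ be consecutive vertices on a wall. Consider the elations with axis $x_1$ in the link of $x_0$ that are induced by automorphisms fixing the ball of radius $n$ around $x_n$. If the group is transitive enough on paths of length $n$, these elations are evenly distributed among the possible centers. By a count due to Gleason \cite{Gleason}, they then form the full translation group as soon as one of them is non-trivial. This gives the same transitivity for paths of length $n+1$, and the argument repeats. The details are in Proposition~\ref{proposition:paths}.

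The remaining steps adapt ideas from \cite{Radu}, and are proved here in full. Lemma~\ref{lemma:elation} is a version for balls of \cite[Lemma~3.1 and Proposition~3.3]{Radu}. Proposition~\ref{proposition:chamber} uses the congruence argument of \cite[Proposition~3.6]{Radu}; its local content also follows from a theorem of Wagner \cite{Wagner}. The auxiliary vertex in Lemma~\ref{lemma:root} is taken from \cite[Lemma~3.11]{Radu}. The plan of constructing elations level by level goes back to \cite{VMVS1,VMVS2}. For Theorem~A we quote only the textbook facts listed in \S\ref{section:preliminaries}.

Radu also proves a quantitative form of Theorem~A. We recover it, with a better constant, as Theorem~A$'$ in \S\ref{section:quantitative}.

\section{Preliminaries about elations and straight paths}\label{section:preliminaries}

An \textbf{elation} of a projective plane with \textbf{center} $P$ and \textbf{axis} $\ell$, where $(P,\ell)$ is a flag, is a collineation fixing every point on $\ell$ and every line through $P$. The elations with axis $\ell$ form a group. A non-trivial one has a unique center and fixes no point off $\ell$ (see \cite[Chapter~IV]{HP}). The plane is \textbf{Moufang} if, for every flag $(P,\ell)$, every line $m \neq \ell$ through $P$ and all points $Q,R \neq P$ on $m$, some elation with center $P$ and axis $\ell$ maps $Q$ to $R$.

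\begin{lemma}[Gleason]\label{lemma:Gleason}
Let $E$ be a non-trivial group of elations with axis $\ell$ in a projective plane of finite order $q$. Suppose that $E$ is normalized by a collineation group which fixes $\ell$ and is transitive on the points of $\ell$. Then $E$ is transitive on the points off $\ell$.
\end{lemma}

\begin{proof}
Each of the $q+1$ points of $\ell$ is the center of the same number $k \geq 1$ of non-trivial elements of $E$, so $|E| = 1+(q+1)k$. As $E$ acts freely on the $q^2$ points off $\ell$, we have $q^2 = s|E|$, where $s$ is the number of orbits. Now $s \equiv 1 \pmod{q+1}$, and $s<q$ because $|E|>q$. Hence $s=1$.
\end{proof}

We turn to $\Delta$, for which we refer to \cite[Chapter~11]{AB}. The link $\Lk(x)$ of a vertex $x$ is a projective plane, whose order $q \geq 2$ does not depend on $x$. Its points and lines are the neighbors of $x$, sorted by type. Since the notion of elation is self-dual, we are free to decide which type gives the lines. If $y$ is a line of $\Lk(x)$, the points on $y$ correspond to the chambers containing the panel $xy$.

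Let $d$ be the graph distance between vertices and $B(v,n)$ the closed ball of radius $n$ around $v$. Any two simplices lie in a common apartment (we use the complete apartment system). An apartment is a Euclidean plane tiled by equilateral triangles. It is convex for the CAT(0) metric of $\Delta$ and isometrically embedded for $d$. In particular, an apartment containing $v$ meets $B(v,n)$ in the vertices of a solid regular hexagon.

A path $(x_0, \ldots, x_n)$ with $n \geq 1$ is \textbf{straight} if $x_{i-1}$ and $x_{i+1}$ are a non-incident point and line of $\Lk(x_i)$ whenever $0<i<n$. Such a path is a CAT(0) geodesic, and any three consecutive vertices on it have different types. Its \textbf{type} is the ordered pair formed by the types of $x_0$ and $x_1$, so there are six types of straight paths.

Given a vertex $O$ of $\Delta$ and a point or line $X$ of $\Delta^\infty$, the ray from $O$ to $X$ is an infinite straight path, which we write $(O, X_1, X_2, \ldots)$. If $X$ and $Y$ are incident, their rays bound a sector with tip $O$, so that
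\begin{equation}\label{equation:sector}
d(X_k,Y_n) = n \quad \text{for } 1 \leq k \leq n.
\end{equation}
This sector lies in every apartment which contains $O$ and has the flag $\{X,Y\}$ in its boundary. Every apartment of $\Delta^\infty$ is the boundary of an apartment of $\Delta$, and two apartments of $\Delta$ whose boundaries share a flag have a vertex in common.

\section{Panel-transitive \texorpdfstring{$\tilde{A}_2$-buildings}{triangle buildings}}\label{section:proof}

In this section $G$ is a closed subgroup of $\Aut(\Delta)^+$ which is transitive on the panels of each type. Let $K_n(v)$ be the pointwise stabilizer of $B(v,n)$ in $G$. For $n \geq 1$, we say that $G$ has \textbf{depth at least $n$} if $K_n(v) \neq 1$ for some vertex $v$. A non-discrete group has depth at least $n$ for every $n$.

\subsection{Constructing elations in links}

\begin{lemma}\label{lemma:elation}
Let $n \geq 1$ and suppose that $G$ has depth at least $n+3$. For each of the six types, there exist a straight path $(x_0, \ldots, x_n)$ of that type and an element of $K_n(x_n)$ which induces on $\Lk(x_0)$ a non-trivial elation with axis $x_1$.
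\end{lemma}

\begin{proof}
Take $g \neq 1$ in some $K_{n+3}(v)$, and let $N \geq n+3$ be maximal with $g \in K_N(v)$. Then $g$ acts non-trivially on the link of some vertex $y$ with $d(v,y) = N$. Choose a neighbor $\ell$ of $y$ with $d(v,\ell) = N-1$, and regard it as a line of $\Lk(y)$. Some line of $\Lk(y)$ is moved by $g$; let $y'$ be the point where it meets $\ell$. We have $d(v,y') \leq N$ since $y'$ is adjacent to $\ell$, and $d(v,y') \geq N$ since $g$ moves a neighbor of $y'$. Thus $y$ and $y'$ are both at distance $N$ from $v$, and $g$ moves a chamber containing $yy'$.

Choose an apartment containing $v$ and $yy'$, and take $v$ as its origin. The panel $yy'$ lies on a side of the hexagon of radius $N$ around $v$. The vertices of this side are
\[
y_i = (N-i)a + ib \qquad (0 \leq i \leq N),
\]
where $a$ and $b$ are adjacent neighbors of $v$ (see Figure~\ref{figure:elation}). They are all fixed by $g$. Let $0<i<N$. As $y_{i-1}$ and $y_{i+1}$ are a non-incident point and line of $\Lk(y_i)$, incidence in $\Lk(y_i)$ gives a $g$-equivariant bijection from the chambers containing $y_{i-1}y_i$ to those containing $y_iy_{i+1}$. It follows that $g$ moves a chamber on every panel of the side, and hence acts non-trivially on $\Lk(y_i)$. Moreover, $y_i-a$ and $y_i-b$ form a flag of $\Lk(y_i)$ and are at distance $N-1$ from $v$, so $g$ fixes all their neighbors. Therefore $g$ induces on $\Lk(y_i)$ a non-trivial elation, whose center and axis form this flag.

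For $i \in \{1,2,3\}$, consider the straight path $x_j = y_i - ja$, $0 \leq j \leq n$. Since $n \leq N-i$, we have $d(v,x_n) = N-n$, and so $g \in K_n(x_n)$. Symmetrically, the paths $x_j = y_i-jb$ with $i \in \{N-1,N-2,N-3\}$ satisfy $g \in K_n(x_n)$. In each family, $x_0$ takes all three types. The translations by $a$ and by $b$ shift types by opposite non-zero amounts, so these six paths have six different types.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(-0.36cm,0.62cm)},y={(0.36cm,0.62cm)}]
\filldraw[fill=black!15] (4,2)--(3,2)--(4,1)--cycle;
\draw (0,0)--(6,0)--(0,6)--cycle;
\draw[very thick] (4,2)--(1,2);
\foreach \p in {(0,0),(6,0),(0,6),(4,2),(1,2),(1,0),(0,1)} \fill \p circle (1.6pt);
\node[below] at (0,0) {$v$};
\node[left] at (1,0) {$a$};
\node[right] at (0,1) {$b$};
\node[above] at (6,0) {$y_0$};
\node[above] at (0,6) {$y_N$};
\node[above] at (4,2) {$y_i=x_0$};
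\node[left] at (1,2) {$x_n$};
\end{tikzpicture}
\caption{The path found in Lemma~\ref{lemma:elation}.}\label{figure:elation}
\end{figure}

\subsection{From panel-transitivity to chamber-transitivity}

\begin{proposition}\label{proposition:chamber}
If $G$ has depth at least $4$, then $G$ is transitive on chambers.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:elation}, there is a vertex $x$ whose stabilizer $G_x$ induces on $\Lk(x)$ an elation $\alpha$ of order $e \geq 2$, with center $P$ and axis $\ell$, say. Panel-transitivity implies that $G$ is transitive on the vertices of each type, so it suffices to show that $G_x$ is transitive on the flags of $\Lk(x)$. It also implies that $G_x$ is transitive on the points and on the lines of $\Lk(x)$.

Fix a line $m_0 \neq \ell$ through $P$, and let $\Omega$ be the $G_x$-orbit of the flag $(P,m_0)$. Every point and every line belongs to exactly $k = |\Omega|/(q^2+q+1)$ flags of $\Omega$. If $m \neq \ell$ is a line through $P$, then $\langle\alpha\rangle$ acts freely on the $q$ points of $m$ other than $P$. Hence $e$ divides $q$, and counting the flags of $\Omega$ on $m$ gives
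\[
k \equiv 1 \pmod e \ \text{ if } (P,m) \in \Omega, \qquad k \equiv 0 \pmod e \ \text{ otherwise.}
\]
The choice $m=m_0$ shows that $k \equiv 1 \pmod e$. So all $q$ flags $(P,m)$ with $m \neq \ell$ belong to $\Omega$, and $k \geq q$. As $e$ divides $q$ but not $k$, we get $k=q+1$. Thus $\Omega$ contains every flag.
\end{proof}

\subsection{From chamber-transitivity to transitivity on straight paths}

We come to the main step.

\begin{proposition}\label{proposition:paths}
Let $1 \leq r < s$ and suppose that $G$ has depth at least $s+2$. For every straight path $(x_0, \ldots, x_r)$, the group $K_r(x_0)$ is transitive on the straight paths of length $s$ which begin with $(x_0, \ldots, x_r)$.
\end{proposition}

\begin{proof}
Consider the following two assertions.
\begin{enumerate}
\item[$(S_n)$] For each type, $G$ is transitive on the pairs $(\gamma,c)$, where $\gamma$ is a straight path of length $n$ of that type and $c$ is a chamber containing the first panel of $\gamma$.
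\item[$(T_n)$] For every straight path $(x_0, \ldots, x_n)$, the group $K_n(x_0)$ is transitive on the vertices $x_{n+1}$ such that $(x_0, \ldots, x_{n+1})$ is straight.
\end{enumerate}
Proposition~\ref{proposition:chamber} gives $(S_1)$. Let $1 \leq n<s$ and assume $(S_n)$. We prove $(T_n)$ and $(S_{n+1})$.

Let $\gamma = (x_0, \ldots, x_n)$ be a straight path, and let $E$ be the group of those elations of $\Lk(x_0)$ with axis $x_1$ that are induced by elements of $K_n(x_n)$. By $(S_n)$, $\gamma$ is in the $G$-orbit of one of the paths given by Lemma~\ref{lemma:elation}, so $E \neq 1$. The pointwise stabilizer of $\gamma$ in $G$ normalizes $K_n(x_n)$, so its image in the collineation group of $\Lk(x_0)$ normalizes $E$. By $(S_n)$ again, this image is transitive on the points of the line $x_1$. Lemma~\ref{lemma:Gleason} now shows that $K_n(x_n)$ is transitive on the points of $\Lk(x_0)$ off $x_1$. This is $(T_n)$ for the reversed path $(x_n, \ldots, x_0)$. As $\gamma$ was arbitrary, $(T_n)$ holds.

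Next take two pairs as in $(S_{n+1})$. By $(S_n)$ we may assume that they have the same chamber $c$ and that both paths begin with $(x_0, \ldots, x_n)$. The group $K_n(x_0)$ fixes $c$ and $x_0, \ldots, x_n$, and by $(T_n)$ it contains an element mapping the last vertex of one path to that of the other. This proves $(S_{n+1})$.

So $(T_n)$ holds for all $n<s$. Since $K_n(x_0) \leq K_r(x_0)$ for $n \geq r$, the proposition follows by applying $(T_r), \ldots, (T_{s-1})$ in turn.
\end{proof}

\subsection{From straight paths to the Moufang property}

\begin{lemma}\label{lemma:root}
Let $n \geq 1$ and suppose that $G$ has depth at least $3n+2$. Let $\Sigma$ and $\Sigma'$ be apartments containing a vertex $O$. Suppose that $\ell,P,m,Q$ are four consecutive vertices of the boundary of $\Sigma$, and that $\ell,P,m,R$ are four consecutive vertices of the boundary of $\Sigma'$. Then some $g \in G$ fixes $B(\ell_n,n) \cup B(P_n,n)$ pointwise and maps $Q_n$ to $R_n$.
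\end{lemma}

\begin{proof}
Both apartments contain the sectors from $O$ to $\{\ell,P\}$ and to $\{P,m\}$. Take $O$ as the origin of $\Sigma$ and put $z = \ell_n+P_n$, a vertex of the first sector. The straight path from $z$ towards $Q$ reaches $P_n$ after $n$ steps, $m_n$ after $2n$ steps and $w = m_n+Q_n$ after $3n$ steps (see Figure~\ref{figure:root}). Its first $2n$ steps lie in the two sectors. So the straight path from $z$ towards $R$ has the same first $2n$ steps, and after $3n$ steps it reaches the vertex $w' = m_n+R_n$ of $\Sigma'$. By Proposition~\ref{proposition:paths}, there exists $g \in K_{2n}(z)$ with $g(w)=w'$.

Since $d(z,\ell_n) = d(z,P_n) = n$, the element $g$ fixes $B(\ell_n,n) \cup B(P_n,n)$, and in particular $O$ and $m_n$. The rhombus with corners $O,m_n,w,Q_n$ is the smallest convex subcomplex containing $O$ and $w$, and likewise for $O,m_n,w',R_n$. Hence $g$ maps the first rhombus onto the second, and $g(Q_n)=R_n$.
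\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(2cm,0cm)},y={(-1cm,1.732cm)}]
\fill[black!12] (0,0)--(0,1)--(-1,1)--(-1,0)--cycle;
\draw (-1,0)--(1,0)--(2,1)--(-1,1)--cycle;
\draw (-1,0)--(0,1)--(0,0)--(1,1)--(1,0);
\draw[line width=1.6pt] (2,1)--(0,1);
\foreach \p in {(0,0),(1,0),(-1,0),(2,1),(1,1),(0,1),(-1,1)} \fill \p circle (1.8pt);
\node[below] at (0,0) {$O$};
\node[below] at (1,0) {$\ell_n$};
\node[below] at (-1,0) {$Q_n$};
\node[above] at (2,1) {$z$};
\node[above] at (1,1) {$P_n$};
\node[above] at (0,1) {$m_n$};
\node[above] at (-1,1) {$w$};
\end{tikzpicture}
\caption{The apartment $\Sigma$ in Lemma~\ref{lemma:root}. Each triangle has side $n$.}\label{figure:root}
\end{figure}

\begin{proof}[Proof of Theorem~A]
Suppose that $\Aut(\Delta)$ is not discrete. Then neither is its open subgroup $G = \Aut(\Delta)^+$. Let $(P,\ell)$ be a flag of $\Delta^\infty$, let $m \neq \ell$ be a line through $P$, and let $Q,R \neq P$ be points on $m$. Choose apartments $\Sigma$ and $\Sigma'$ whose boundaries contain $\ell,P,m,Q$ and $\ell,P,m,R$ respectively. These boundaries share a flag, so $\Sigma$ and $\Sigma'$ share a vertex $O$.

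For each $n \geq 1$, let $g_n \in G$ be given by Lemma~\ref{lemma:root}. It fixes $O$ and maps $Q_k$ to $R_k$ for all $k \leq n$. By~\eqref{equation:sector}, it fixes $X_k$ for all $k \leq n$ and all $X$ in $\Delta^\infty$ incident with $\ell$ or with $P$. Since $G_O$ is compact, a subsequence of $(g_n)$ converges to some $g \in G_O$. This element fixes every point on $\ell$ and every line through $P$, and it maps $Q$ to $R$. Hence $\Delta^\infty$ is Moufang.
\end{proof}

\begin{remark}
The proof applies to any non-discrete closed subgroup $G \leq \Aut(\Delta)^+$ which is transitive on the panels of each type. An elation with axis $\ell$ is determined by the image of one point off $\ell$, so such a group induces every elation of $\Delta^\infty$.
\end{remark}

\section{A quantitative version}\label{section:quantitative}

The statement of \cite[Theorem~A$'$]{Radu} involves the \textbf{Hjelmslev plane} $\HH{n}(O)$ of level $n$ at a vertex $O$. Its points (resp.\ lines) are the straight paths $(O,x_1,\ldots,x_n)$ such that $x_1$ is a point (resp.\ line) of $\Lk(O)$. A point and a line are incident if they lie in a common apartment and their vertices $x_1$ are adjacent. Two points, or two lines, are \textbf{neighboring} if they have the same vertex $x_1$. Elations and the Moufang property are defined as in \S\ref{section:preliminaries}, with the conditions $m \neq \ell$ and $Q,R \neq P$ replaced by non-neighboring.

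The building $\Delta$ is \textbf{$n$-Moufang} if all the planes $\HH{n}(O)$ are Moufang. The group $\Aut(\Delta)$ is \textbf{$n$-discrete} if, for some vertex $O$, the stabilizer of $O$ acts faithfully on $\HH{n}(O)$. This property gets weaker as $n$ grows, so the next result implies Radu's statement, which has $6n+2$ in place of $3n+2$.

\begin{theoremAprime}
Under the hypotheses of Theorem~A, at least one of the following holds for each $n \geq 1$:
\begin{enumerate}[(a)]
\item $\Delta$ is $n$-Moufang;
\item $\Aut(\Delta)$ is $(3n+2)$-discrete.
\end{enumerate}
\end{theoremAprime}

We use three more standard facts, none of which involves automorphisms.
\begin{enumerate}[(1)]
\item The truncation $X \mapsto (O,X_1,\ldots,X_n)$ from $\Delta^\infty$ to $\HH{n}(O)$ is surjective and preserves incidence.
\item Two non-neighboring points of $\HH{n}(O)$ are incident with exactly one common line, and dually. This is one of the axioms of a projective Hjelmslev plane, see \cite{HVM}.
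\item Two sectors with tip $O$ whose first chambers are opposite in $\Lk(O)$ lie in a common apartment, see \cite[\S1]{Parreau}.
\end{enumerate}

\begin{proof}[Proof of Theorem~A$'$]
Suppose that (b) fails. An automorphism fixing $O$ and acting trivially on $\HH{k}(O)$ fixes $B(O,k)$, because each vertex of this ball lies on a geodesic joining two vertices of straight paths of length $k$ from $O$. So $G=\Aut(\Delta)^+$ has depth at least $3n+2$.

Fix a vertex $O$. In $\HH{n}(O)$, let $\bar\ell$ and $\bar m$ be non-neighboring lines through a point $\bar P$, and let $\bar Q$ and $\bar R$ be points on $\bar m$ not neighboring $\bar P$. Pick a point $\bar T$ on $\bar\ell$ not neighboring $\bar P$. By~(1), we can lift $\bar P,\bar Q,\bar T$ to points $P,Q,T$ of $\Delta^\infty$, and the line through $\bar R$ and $\bar T$ to a line $o$. Put $\ell = PT$, $m=PQ$ and $R = m \cap o$. By~(2), these are lifts of $\bar\ell$, $\bar m$ and $\bar R$.

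The points $P_1,Q_1,T_1$ of $\Lk(O)$ are not collinear. So (3) applies to the sectors from $O$ to the flags $\{P,\ell\}$ and $\{Q,QT\}$, and gives an apartment $\Sigma$ containing $O$ whose boundary is the triangle $PQT$. In the same way we find an apartment $\Sigma'$ containing $O$ whose boundary is the triangle $PRT$. Let $g$ be given by Lemma~\ref{lemma:root}. Every point on $\bar\ell$ is a path in $B(\ell_n,n)$, and every line through $\bar P$ is a path in $B(P_n,n)$. Thus $g$ induces an elation of $\HH{n}(O)$ with center $\bar P$ and axis $\bar\ell$, and it maps $\bar Q$ to $\bar R$. This proves~(a).
\end{proof}

\end{document}
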